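# Second-order optimality conditions for a tumor growth model with double obstacle potential and their sharp interface limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distributed optimal control of a relaxed Cahn–Hilliard system for tumor growth with the double obstacle potential. Its control-to-state map is not differentiable in general, and the deep quench method gives first-order conditions whose multipliers are not known to be unique. We prove that these difficulties disappear when the interface is thin. Near every control for which the limiting free boundary problem has a regular solution, the reduced cost is twice continuously differentiable, with bounds independent of the interface thickness. As the thickness tends to zero, its gradient and Hessian converge in norm to those of the sharp interface control problem. Consequently, the adjoint state is unique, second-order conditions hold without a gap, and every nondegenerate minimizer of the sharp interface problem is the limit of locally unique phase field minimizers. For short time horizons, all admissible controls are covered.

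**Key words:** optimal control, tumor growth, double obstacle potential, second-order conditions, adjoint system, deep quench, sharp interface limit.

**AMS (MOS) Subject Classification:** 49K20, 49K40, 35K86, 35R35, 35B25, 92C50.

## 1. Introduction

Phase field models replace the boundary of a tumor by a layer of small thickness $\varepsilon$. When such a model is used to optimize a therapy, one needs conditions that characterize the optimal controls. One also needs to know that these controls, and the derivatives used to compute them, remain meaningful as $\varepsilon\searrow0$. We address both questions for the model of [17], in the relaxed form analyzed in [10], with the double obstacle potential.

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, $Q:=\Omega\times(0,T)$ and $\Sigma:=\partial\Omega\times(0,T)$. We consider the cost functional
$$
\begin{aligned}
\mathcal J(\varphi,\sigma,u):={}&\tfrac{b_1}2\|\varphi-\varphi_Q\|_{L^2(Q)}^2+\tfrac{b_2}2\|\varphi(T)-\varphi_\Omega\|_{L^2(\Omega)}^2+\tfrac{b_3}2\|\sigma-\sigma_Q\|_{L^2(Q)}^2\\
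&+\tfrac{b_4}2\|\sigma(T)-\sigma_\Omega\|_{L^2(\Omega)}^2+\tfrac{b_0}2\|u\|_{L^2(Q)}^2,
\end{aligned}\tag{1.1}
$$
the admissible set
$$
\mathcal U_{\rm ad}:=\{u\in L^\infty(Q):u_*\le u\le u^*\text{ a.e.}\},\tag{1.2}
$$
and the state system
$$
\alpha\partial_t\mu+\partial_t\varphi-\Delta\mu=P(\varphi)(\sigma-\mu)\quad\text{in }Q,\tag{1.3}
$$
$$
\mu=\beta\varepsilon\partial_t\varphi-\varepsilon\Delta\varphi+\varepsilon^{-1}(\xi-\varphi),\qquad\xi\in\partial I_{[-1,1]}(\varphi)\quad\text{in }Q,\tag{1.4}
$$
$$
\partial_t\sigma-\Delta\sigma=-P(\varphi)(\sigma-\mu)+u\quad\text{in }Q,\tag{1.5}
$$
$$
\partial_{\mathbf n}\mu=\partial_{\mathbf n}\varphi=\partial_{\mathbf n}\sigma=0\ \text{ on }\Sigma,\qquad(\mu,\varphi,\sigma)(0)=(\mu_0,\varphi_0^\varepsilon,\sigma_0).\tag{1.6}
$$
The phase variable $\varphi$ equals $1$ in the tumor and $-1$ in healthy tissue. Further, $\mu$ is the chemical potential, $\sigma$ the nutrient, $P$ the proliferation function and $u$ the treatment. In the variables $(x/\sqrt\varepsilon,t/\varepsilon)$, this is the state system of Signori [27], with smooth part of the potential $(1-\varphi^2)/(2\varepsilon)$.

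For $\varepsilon=0$, the phase variable is replaced by a function $\chi$ with values $\pm1$ that jumps across a surface $\Gamma(t)$. The system becomes
$$
\partial_t(\alpha\mu+\chi)-\Delta\mu=P(\chi)(\sigma-\mu),\qquad\partial_t\sigma-\Delta\sigma=-P(\chi)(\sigma-\mu)+u,\tag{1.7}
$$
$$
\beta\mathcal V=\mathcal H-\tfrac4\pi\mu\quad\text{on }\Gamma(t).\tag{1.8}
$$
Here $\mathcal V$ is the normal velocity towards the tumor, and $\mathcal H$ is the sum of the principal curvatures, positive for a spherical tumor. For $\varepsilon\ge0$ we study the following problem.

> $(P_\varepsilon)$ Minimize (1.1) over $\mathcal U_{\rm ad}$, subject to (1.3)–(1.6) if $\varepsilon>0$, and to (1.7)–(1.8), with $\varphi=\chi$, if $\varepsilon=0$.

We first recall what is known at fixed $\varepsilon$. First-order conditions for regular and logarithmic potentials were obtained in [11, 26]. Second-order conditions were obtained in [12], where the state is separated from $\pm1$. For the double obstacle potential, [27] and [13] derive first-order conditions by a deep quench limit. As observed in [27], the resulting adjoint state may depend on the subsequence, and the method does not show that a given optimal control is a limit of optimal controls of the logarithmic problems.

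For obstacle problems in general, directional differentiability is due to Mignot [21] in the elliptic case, to Christof [8] in the unilateral parabolic case, and to Blomeyer and Christof [3] in the bilateral parabolic case. Sufficient second-order conditions for the elliptic problem are given in [9]. The smooth dependence of regular elliptic free boundaries on the data is studied in [24, 25].

The literature on $\varepsilon\searrow0$ mainly concerns the states. We mention [6] for the double obstacle Allen–Cahn equation, [4] for phase field systems with smooth potentials, and [18, 23] for formal and varifold limits of tumor models. For a stationary problem in structural optimization, the limit of minimizers and of first-order conditions is treated in [2]. We know of no earlier proof of second-order differentiability for a double obstacle phase field evolution. Nor do we know one of the convergence of gradients and Hessians in the sharp interface limit of a time-dependent phase field control problem, for any potential.

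The idea of the proof is as follows. Where $\varphi=\pm1$, equation (1.4) gives $\xi=\pm1+\varepsilon\mu$, so the constraint is strictly active as long as $\mu$ stays bounded. In the layer we write $\varphi=\sin z$ and use $z$ as an independent variable. The resulting equation is singular at $z=\pm\pi/2$, but its principal part in $z$ is the Laplacian of the sphere $S^3$ acting on functions of the latitude. The obstacle problem thus becomes a quasilinear equation on the product of a surface with a three-sphere of radius $\varepsilon$. We solve it by an implicit function argument that is uniform in $\varepsilon$.

Hodograph transformations of this kind go back to [19], and our use of a degenerate equation on a fixed domain follows the spirit of [14]. Outside the layer we use Hanzawa's method, see [22].

The results concern thin interfaces, prepared initial data, and time intervals on which the limiting surface has no singularity. Without restrictions, differentiability fails (Remark 6.1). We do not prove rates of convergence.

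Section 2 contains the assumptions and results. Section 3 solves the transformed system, and Section 4 proves differentiability and convergence. The optimality conditions are derived in Section 5. The Appendix concerns the initial data.

## 2. Setting and main results

We set $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. The space $W^{2,1}_m$ consists of the functions with two space derivatives and one time derivative in $L^m$. The following assumptions hold throughout.

* **(A1)** $\alpha,\beta>0$, and $P\in C^2(\mathbb R)$ is nonnegative, bounded and Lipschitz continuous.
* **(A2)** $b_0,\dots,b_4\ge0$; $\varphi_Q,\sigma_Q\in L^2(0,T;H^2(\Omega))$; $\varphi_\Omega\in H^2(\Omega)$; $\sigma_\Omega\in V$; and $u_*\le u^*$ belong to $L^\infty(Q)$.
* **(A3)** $\mu_0,\sigma_0\in C^2(\overline\Omega)$ have zero normal derivative. The initial tumor $\Omega_0\Subset\Omega$ is a nonempty open set with smooth boundary $M$ and inner unit normal $n_0$.
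* **(A4)** For a family $\omega^\varepsilon$ bounded in $C^2(M\times[-\frac\pi2,\frac\pi2])$,
$$
\varphi_0^\varepsilon\big(y+(\varepsilon z+\varepsilon^2\omega^\varepsilon(y,z))\,n_0(y)\big)=\sin z\qquad(y\in M,\ |z|\le\tfrac\pi2),\tag{2.1}
$$
and $\varphi_0^\varepsilon=\pm1$ on the corresponding sides of this layer. On its faces $z=\pm\frac\pi2$, the limits from within satisfy
$$
\varepsilon^2|\nabla\arcsin\varphi_0^\varepsilon|^2=1\pm\varepsilon\mu_0.\tag{2.2}
$$

Condition (2.2) is the compatibility condition for (1.4) at the initial free boundary. Such data exist for all small $\varepsilon$, see the Appendix.

For $\varepsilon>0$ and $u\in L^2(Q)$, system (1.3)–(1.6) has a unique solution with $\mathcal S_\varepsilon(u):=(\mu,\varphi,\sigma)\in W^{2,1}_2(Q)^3$ and $\xi\in L^2(Q)$. Moreover, $(P_\varepsilon)$ has a solution. See [10] and [27, Sect. 2]. We fix an open ball $\mathcal U_R:=\{\|u\|_{L^3(Q)}<R\}$ containing $\mathcal U_{\rm ad}$, and write $M_T:=M\times(0,T)$.

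**Definition 2.1.** A *regular solution* of (1.7)–(1.8) is a triple $(\mu,\chi,\sigma)$ with the following properties.

* There is $X\in W^{2,1}_6(M_T;\mathbb R^3)$ with $X(y,0)=y$ such that $X(\cdot,t)$ is a $C^1$ embedding into $\Omega$ for every $t\in[0,T]$. We put $\Gamma(t):=X(M,t)$ and let $n$ be the continuous unit normal extending $n_0$. The function $\chi$ equals $1$ on the side into which $n$ points and $-1$ on the other.
* $\mu,\sigma\in C(\overline Q)\cap L^2(0,T;V)$ solve (1.7) weakly, with homogeneous Neumann conditions and initial values $\mu_0,\sigma_0$.
* Equation (1.8) holds almost everywhere.

We denote by $\mathcal R$ the set of controls in $\mathcal U_R$ that admit a regular solution.

Theorem 2.2 shows that this solution is unique. The reduced cost
$$
\mathcal J_\varepsilon(u)=\mathcal I_\varepsilon(u)+\tfrac{b_0}2\|u\|^2_{L^2(Q)},
$$
where $\mathcal I_\varepsilon$ collects the four tracking terms, is therefore also defined for $\varepsilon=0$ and $u\in\mathcal R$.

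For $v\in L^2(Q)$, let $\dot w_v$ solve $\partial_t\dot w_v-\Delta\dot w_v=v$ with zero Neumann and initial data, and set
$$
|v|_*:=\|\dot w_v\|_{L^3(0,T;W^{1,3}(\Omega))}+\|\dot w_v(T)\|_H.\tag{2.3}
$$
The gradient maps $W^{2,1}_2(Q)$ boundedly into $L^{10/3}$ and compactly into $L^2$. Hence weak convergence in $L^2(Q)$ implies convergence in the norm $|\cdot|_*$.

**Theorem 2.2 (Smoothness and convergence of the derivatives).** *Let $\bar u\in\mathcal R$. There are $\delta,\varepsilon_0,C_1>0$ such that*
$$
\mathcal N:=\{u\in\mathcal U_R:|u-\bar u|_*<\delta\}\subset\mathcal R
$$
*and the following statements hold. Derivatives are Fréchet derivatives in $L^3(Q)$.*

*(i) Let $u\in\mathcal N$ and $0<\varepsilon\le\varepsilon_0$. At every time, $\{|\varphi|<1\}$ is bounded by two $C^1$ surfaces diffeomorphic to $M$, and $|\xi|\ge\frac12$ a.e. on $\{|\varphi|=1\}$. The regular solution for $u$ is unique, and it is the limit of $\mathcal S_\varepsilon(u)$ in $C([0,T];H)^3$.*

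*(ii) For $0\le\varepsilon\le\varepsilon_0$, we have $\mathcal I_\varepsilon\in C^2(\mathcal N)$ and*
$$
|\mathcal I_\varepsilon'(u)v|\le C_1|v|_*,\qquad|\mathcal I_\varepsilon''(u)[v,v']|\le C_1|v|_*|v'|_*.\tag{2.4}
$$
*In particular, these derivatives extend to directions in $L^2(Q)$. The extensions are norm continuous functions of $u$.*

*(iii) Let $\varepsilon_j\to0$ and $u_j,u\in\mathcal N$. If $u_j\rightharpoonup u$ in $L^2(Q)$, then*
$$
\mathcal I_{\varepsilon_j}(u_j)\to\mathcal I_0(u),\qquad\nabla\mathcal I_{\varepsilon_j}(u_j)\to\nabla\mathcal I_0(u)\ \text{ strongly in }L^2(Q).
$$
*If $u_j\to u$ in $L^3(Q)$, then also $\mathcal I''_{\varepsilon_j}(u_j)\to\mathcal I_0''(u)$ in the norm of bilinear forms on $L^2(Q)$.*

The horizon $T$ is arbitrary in this theorem. For small $T$ its hypothesis is automatic; compare [7] for the Stefan problem without nutrient.

**Proposition 2.3.** *There is $T_0>0$, depending only on $R$ and on the data of the state system, such that $\mathcal R=\mathcal U_R$ whenever $T\le T_0$.*

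Now let $0<\varepsilon\le\varepsilon_0$ and $u\in\mathcal N$, and put $L:=\{|\varphi|<1\}\subset\Omega\times[0,T]$. Let $\mathcal T$ be the space of functions in $W^{2,1}_2(L)$ that vanish at $t=0$ and on the lateral boundary of $L$, extended by zero. The *adjoint system* asks for $p,r\in W^{2,1}_2(Q)$ with zero normal derivatives and $q\in L^2(0,T;V)$ such that
$$
q=0\quad\text{a.e. in }Q\setminus L,\tag{2.5}
$$
$$
\begin{aligned}
&\int_Q\Big((p-\beta\varepsilon q)\partial_t\vartheta-\varepsilon\nabla q\cdot\nabla\vartheta+\varepsilon^{-1}q\vartheta+P'(\varphi)(\sigma-\mu)(r-p)\vartheta\Big)\\
&\qquad=b_1\int_Q(\varphi-\varphi_Q)\vartheta+b_2\int_\Omega(\varphi(T)-\varphi_\Omega)\vartheta(T)\qquad\forall\,\vartheta\in\mathcal T,
\end{aligned}\tag{2.6}
$$
$$
\begin{aligned}
-\alpha\partial_tp-\Delta p+P(\varphi)(p-r)+q&=0,&p(T)&=0,\\
-\partial_tr-\Delta r+P(\varphi)(r-p)&=b_3(\sigma-\sigma_Q),&r(T)&=b_4(\sigma(T)-\sigma_\Omega).
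\end{aligned}\tag{2.7}
$$
The deep quench approximation of [27] replaces $\xi$ by $\gamma\ell'(\varphi)$, where $\ell(\varphi):=(1+\varphi)\ln(1+\varphi)+(1-\varphi)\ln(1-\varphi)$.

**Theorem 2.4 (The adjoint state).** *Let $0<\varepsilon\le\varepsilon_0$. The map $\mathcal S_\varepsilon:\mathcal N\to L^2(Q)^3$ is Fréchet differentiable. For $u\in\mathcal N\cap\mathcal U_{\rm ad}$, system (2.5)–(2.7) has exactly one solution, and*
$$
\nabla\mathcal J_\varepsilon(u)=r+b_0u.
$$
*If admissible controls $u^\gamma$ converge weakly to $u$ as $\gamma\searrow0$, the whole family of their deep quench adjoint states converges weakly to $(p,q,r)$.*

We call $u\in\mathcal N\cap\mathcal U_{\rm ad}$ *stationary* for $(P_\varepsilon)$ if
$$
\int_Q\nabla\mathcal J_\varepsilon(u)\,(v-u)\ge0\qquad\forall\,v\in\mathcal U_{\rm ad}.\tag{2.8}
$$
Its *critical cone* $\mathcal C$ consists of the $v\in L^2(Q)$ with $v\ge0$ where $u=u_*$, $v\le0$ where $u=u^*$, and $v=0$ where $\nabla\mathcal J_\varepsilon(u)\ne0$. Local optimality refers to $L^2(Q)$.

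**Theorem 2.5 (Optimality conditions).** *Let $0\le\varepsilon\le\varepsilon_0$ and $u\in\mathcal N\cap\mathcal U_{\rm ad}$.*

*(i) If $u$ is locally optimal, then it is stationary and $\mathcal J_\varepsilon''(u)[v,v]\ge0$ for all $v\in\mathcal C$.*

*(ii) Let $b_0>0$ and let $u$ be stationary. Then $\mathcal J_\varepsilon''(u)[v,v]>0$ for all $v\in\mathcal C\setminus\{0\}$ if and only if there is $\kappa>0$ such that*
$$
\mathcal J_\varepsilon(u')\ge\mathcal J_\varepsilon(u)+\kappa\|u'-u\|^2_{L^2(Q)}\quad\text{for all admissible }u'\text{ near }u.\tag{2.9}
$$

**Theorem 2.6 (Sharp interface limit of the control problem).**

*(i) Let $\varepsilon_j\searrow0$, and let $u_j$ be stationary for $(P_{\varepsilon_j})$ with $u_j\rightharpoonup\bar u\in\mathcal R$ in $L^2(Q)$. Then $\bar u$ is stationary for $(P_0)$, and the adjoint variables $r_j$ converge to $\nabla\mathcal I_0(\bar u)$ in $L^2(Q)$. If $b_0>0$, then $u_j\to\bar u$ strongly.*

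*(ii) Let $b_0>0$, and let $\bar u\in\mathcal R\cap\mathcal U_{\rm ad}$ be stationary for $(P_0)$ with*
$$
\mathcal J_0''(\bar u)[v,v]>0\quad\text{for all }v\in L^2(Q)\setminus\{0\}\text{ vanishing where }\nabla\mathcal J_0(\bar u)\ne0.\tag{2.10}
$$
*Then a fixed ball about $\bar u$ contains exactly one stationary point $u_\varepsilon$ of $(P_\varepsilon)$ for every small $\varepsilon$. It satisfies (2.9) on this ball with $\kappa$ independent of $\varepsilon$, and $u_\varepsilon\to\bar u$ in $L^2(Q)$.*

*(iii) Let $\mathcal U_{\rm ad}\subset\mathcal R$. Then $\min(P_\varepsilon)\to\min(P_0)$, and every weak limit point of optimal controls is optimal for $(P_0)$. If $\bar u$ as in (ii) is the only solution of $(P_0)$, then $u_\varepsilon$ is the only solution of $(P_\varepsilon)$ for small $\varepsilon$.*

**Remark 2.7.** If $\mathcal U_{\rm ad}\subset\mathcal R$, finitely many sets $\mathcal N$ cover $\mathcal U_{\rm ad}$. So one $\varepsilon_0$ and one $C_1$, both independent of $b_0$, serve all admissible controls. In particular, all hypotheses of Theorem 2.6(iii) hold if $T\le T_0$ and $b_0$ is large. Whenever $(P_\varepsilon)$ has a unique solution, the argument in [27, Sect. 4] shows that it is the weak limit of the deep quench optimal controls, without adapting the cost.

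From now on, $C$ denotes constants independent of $\varepsilon$, and $o(1)$ refers to $\varepsilon\searrow0$. A map is *causal* if, for every $t$, its value on $(0,t)$ depends only on its argument on $(0,t)$.

## 3. The transformed system

### 3.1. Function spaces

For a compact smooth manifold $O$ of dimension at most three, possibly with boundary, let
$$
\mathbb W(O):=[L^6,W^{2,1}_6]_{1/2}=H^{1/2,6}(0,T;L^6(O))\cap L^6(0,T;W^{1,6}(O)).
$$
We use the following standard properties; see [22] for these spaces.

* **(W1)** Its elements are Hölder continuous, with exponent $\frac16$ in space and $\frac1{12}$ in time.
* **(W2)** $\|fg\|_{\mathbb W}\le C(\|f\|_\infty\|g\|_{\mathbb W}+\|f\|_{\mathbb W}\|g\|_\infty)$. Smooth functions act on $\mathbb W$ as smooth maps, with derivatives bounded on bounded sets.
* **(W3)** $\mathbb W$ contains $W^{2,1}_3$ and the first space derivatives of functions in $W^{2,1}_6$.
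* **(W4)** Time-dependent diffeomorphisms of class $W^{2,1}_6$ preserve $W^{2,1}_m$ for $m=2,3,6$, by the chain rule. By interpolation they preserve $\mathbb W$.

A superscript $0$ indicates vanishing at $t=0$. Consider on $L^6(M_T)$ the operator
$$
\mathcal B:=\beta\partial_t-\Delta_M+1,\qquad D(\mathcal B)=W^{2,1}_6(M_T)^0.
$$
It is invertible and sectorial, and its resolvents are causal. It has bounded imaginary powers of angle at most $\frac\pi2$, and $D(\mathcal B^{1/2})=\mathbb W(M)^0$.

On the thin cylinder $\Pi_\varepsilon:=M\times(-\frac{\varepsilon\pi}2,\frac{\varepsilon\pi}2)\times(0,T)$, with points $(y,s,t)$, we write
$$
z:=s/\varepsilon,\qquad c:=\cos z,\qquad\tau:=\varepsilon^{-1}\tan z,\qquad D:=(\nabla_M,\partial_s).
$$
Indices $i,j$ are tangential, and $A,B$ run over all three space directions. *All norms and limits on $\Pi_\varepsilon$ refer to the measure $dy\,dz\,dt$.* Let $\|\cdot\|$ be the $L^6$ norm and $[\,\cdot\,]$ the norm of $L^6(dz;\mathbb W(M))$. We define Banach spaces by the norms
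$$
\|G\|_{\mathbb W_\varepsilon}:=[G]+\|\partial_sG\|,\qquad\|h\|_{\mathbb E_\varepsilon}:=\|h\|_{L^6(dz;W^{2,1}_6(M_T))}+\|\partial_sh\|_{\mathbb W_\varepsilon},
$$
$$
\|F\|_{\mathbb F_\varepsilon}:=\inf\{\|f\|+\|G\|_{\mathbb W_\varepsilon}:F=f+\tau G,\ G\in\mathbb W_\varepsilon^0\}.
$$
Repeated even reflection in $s$ identifies $\mathbb W_\varepsilon$ with a subspace of $\mathbb W(M\times[-1,1])$, with uniformly equivalent norms. Hence (W1) and (W2) hold in $\mathbb W_\varepsilon$ uniformly in $\varepsilon$. Also $\|(h,Dh)\|_{\mathbb W_\varepsilon}\le C\|h\|_{\mathbb E_\varepsilon}$.

### 3.2. Two linear lemmas

**Lemma 3.1.** *Let $a^{ij}$ be symmetric, positive definite and Hölder continuous on $\overline{M_T}$. Then*
$$
\mathcal L:=\beta\partial_t-a^{ij}\nabla_i\nabla_j-\partial_s^2+2\tau\partial_s
$$
*is an isomorphism from $\mathbb E_\varepsilon^0$ onto $\mathbb F_\varepsilon$. Both $\mathcal L$ and $\mathcal L^{-1}$ are causal and bounded uniformly in $\varepsilon$.*

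*Proof.* The boundedness of $\mathcal L$ is immediate. Regard $z$ as the latitude on $S^3$. The volume element is then a multiple of $c^2dz$, and
$$
\mathcal A:=-c^{-2}\partial_z(c^2\partial_z)
$$
is the restriction of $-\Delta_{S^3}$ to functions of $z$. The space $L^6(dz)$ is a subspace of $L^6(S^3)$ with weight $c^{-2}$. This weight behaves like $|x|^{-2}$ in $\mathbb R^3$, so it belongs to the Muckenhoupt class $A_1$. Consequently, pseudodifferential operators of order zero on $S^3$ are bounded in this norm. Moreover, on functions of mean zero, $\mathcal A$ has bounded imaginary powers of angle zero, see [16].

The operators $\mathcal A$ and $\mathcal B$ commute, and the bounds for $\mathcal A$ are unchanged when it is multiplied by $\varepsilon^{-2}$. By the Dore–Venni and mixed derivative theorems ([15], [22, Sect. 4.5]), $\mathcal B+\varepsilon^{-2}\mathcal A$ is invertible and
$$
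\|\mathcal Bh\|+\varepsilon^{-1}\|\mathcal B^{1/2}\mathcal A^{1/2}h\|+\varepsilon^{-2}\|\mathcal Ah\|\le C\|(\mathcal B+\varepsilon^{-2}\mathcal A)h\|.\tag{3.1}
$$
On functions independent of $z$ this is trivial. We also have
$$
\|\partial_zh\|\le C\|\mathcal A^{1/2}h\|,\qquad\|\partial_sf\|+\|\tau f\|\le C\|c^{-2}\partial_s(c^2f)\|\quad\text{for }f\in L^6.\tag{3.2}
$$
The first inequality is the boundedness of the Riesz transform. In the second, if the right-hand side is finite, $f\in L^6$ forces $c^2f$ to vanish at both ends. We then integrate from the nearer end and apply Hardy's inequality. Thus the left-hand side of (3.1) controls $\|h\|_{\mathbb E_\varepsilon}$.

**First step: data in $L^6$.** Freeze $a^{ij}$ at a time $t_0$. After a shift, $-a^{ij}(\cdot,t_0)\nabla_i\nabla_j$ has bounded imaginary powers of angle less than $\frac\pi2$, by [1]. Hence (3.1) holds for the frozen operator as well, and by causality it holds on every interval $(0,t)$. A partition of unity in time, independent of $\varepsilon$, gives
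$$
\|\mathcal Bh\|+\varepsilon^{-2}\|\mathcal Ah\|\le C(\|\mathcal Lh\|+\|h\|)\quad\text{on }(0,t),\qquad h\in D(\mathcal A)\cap D(\mathcal B).
$$
Gronwall's lemma removes the last term. By the method of continuity, $\mathcal Lh=f$ is solvable for $f\in L^6$, with $\|h\|_{\mathbb E_\varepsilon}\le C\|f\|$.

If $h\in\mathbb E_\varepsilon^0$ and $\mathcal Lh=0$ on $(0,t)$, then $\tau\partial_sh\in L^6$ there. So $h$ lies in the domain of $\mathcal A$ there, and $h=0$ on $(0,t)$. This proves injectivity and causality.

**Second step: singular data.** For $G\in\mathbb W_\varepsilon^0$, put
$$
G':=\mathcal A^{-1/2}\operatorname{div}_{S^3}(G\,\partial_z),\qquad h:=\varepsilon^{-1}\mathcal A^{1/2}(\mathcal B+\varepsilon^{-2}\mathcal A)^{-1}G'.
$$
Since $\|\mathcal B^{1/2}G'\|\le C[G]$, estimates (3.1) and (3.2) give $\|\mathcal Bh\|+[\partial_sh]\le C[G]$. Furthermore,
$$
\mathcal Bh=c^{-2}\partial_s\big(c^2(\partial_sh+G)\big),
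$$
so (3.2) yields $\|\partial_s^2h\|\le C\|G\|_{\mathbb W_\varepsilon}$. The same identity shows that $\|\mathcal Lh+2\tau G\|\le C\|G\|_{\mathbb W_\varepsilon}$. This reduces the datum $\tau G$ to the first step. ∎

For $f\in\mathbb W(M)^0$, define the lifting $(\mathcal Ef)(s):=s(1+s^2\mathcal B)^{-1}f$.

**Lemma 3.2.** *(i) As functions of $s\in[-1,1]$, the maps $\mathcal Ef$, $\partial_s\mathcal Ef$ and $\partial_s^2\mathcal Ef$ are continuous with values in $W^{2,1}_6(M_T)^0$, $\mathbb W(M)^0$ and $L^6(M_T)$, respectively. They are bounded by $C\|f\|_{\mathbb W(M)}$, and their values at $s=0$ are $0$, $f$ and $0$.*

*(ii) There are causal, uniformly bounded linear extension operators*
$$
E_\varepsilon:\mathbb E_\varepsilon^0\to W^{2,1}_6(M\times(-1,1)\times(0,T))^0.
$$

*Proof.* With $J:=(1+s^2\mathcal B)^{-1}$, we have
$$
\mathcal B\mathcal Ef=(s\mathcal B^{1/2}J)\mathcal B^{1/2}f,\qquad\partial_s\mathcal Ef=(2J^2-J)f,\qquad\partial_s^2\mathcal Ef=2(1-4J)J\,\mathcal B\mathcal Ef.
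$$
The operators $J$ and $s\mathcal B^{1/2}J$ are uniformly bounded, and they tend strongly to $1$ and $0$ as $s\to0$. This proves (i).

For (ii), let $h_0,h_1$ be the averages in $s$ of $h,\partial_sh$, and put $e:=h-h_0-\mathcal Eh_1$ on $\Pi_\varepsilon$. The average of $e$ vanishes. By (i), that of $\partial_se$ has norm at most $C\varepsilon\|h\|_{\mathbb E_\varepsilon}$. Poincaré's inequality gives
$$
\varepsilon^{-2}\|e\|+\varepsilon^{-1}\|\partial_se\|+\|e\|_{\mathbb E_\varepsilon}\le C\|h\|_{\mathbb E_\varepsilon}.\tag{3.3}
$$
Extend $e$ by a reflection matching values and first derivatives, and cut it off at scale $\varepsilon$. For the ordinary measure $dy\,ds\,dt$, this extension has $W^{2,1}_6$ norm at most $C\varepsilon^{1/6}\|h\|_{\mathbb E_\varepsilon}$. Adding $h_0+\mathcal Eh_1$ defines $E_\varepsilon h$. ∎

### 3.3. The change of variables

Fix $\bar u\in\mathcal U_R$ and a triple $(\bar\mu,\chi,\bar\sigma)$, with parametrization $X$, that satisfies Definition 2.1 except possibly for (1.8). On $M_T$ we write $\bar\mu$ for $\bar\mu\circ X$. The *defect* is
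$$
d:=\beta\mathcal V-\mathcal H+\tfrac4\pi\bar\mu\in L^6(M_T).
$$
A nonzero defect is needed only for Proposition 2.3. Compositions and inverses are always taken at fixed time.

**Reference coordinates.** By (W2) and (W3), $n-n_0\in\mathbb W(M)^0$. The map
$$
\Phi_0:=X+sn_0+\mathcal E(n-n_0)
$$
is of class $W^{2,1}_6$, and $D\Phi_0=(\nabla_MX,n)$ at $s=0$. So there is $s_0>0$ such that it embeds $M\times[-s_0,s_0]$ into $\Omega$ at every time. Define the fixed profile $\hat\varphi$ by $\hat\varphi\circ\Phi_0:=\sin z$ on $\Pi_\varepsilon$, and $\hat\varphi:=\chi$ elsewhere.

Choose a smooth vector field $\nu$ on $\overline{M_T}$ with $\nu(\cdot,0)=n_0$ and $\nu\cdot n\ge\frac12$. We shall parametrize the level surfaces of $\varphi$ by
$$
\Phi:=\Phi_0+h\nu\quad\text{on }\Pi_\varepsilon,
$$
with $h$ unknown. Let $Z$ be defined by $Z\circ\Phi=s$. Put $N:=(\nabla Z)\circ\Phi$, and let $g^{AB}$ be the inverse of $D_A\Phi\cdot D_B\Phi$. Both $N$ and $g^{AB}$ are smooth functions of $D\Phi$. Differentiating $Z\circ\Phi=s$ gives
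$$
(\partial_tZ)\circ\Phi=-N\cdot\partial_t\Phi,\qquad(\Delta Z)\circ\Phi=-g^{AB}N\cdot D_AD_B\Phi.\tag{3.4}
$$
The derivative of $|N|^2=g^{ss}$ in a direction $\dot\Phi$ is
$$
-2g^{sA}N\cdot D_A\dot\Phi.\tag{3.5}
$$

**The approximate solution.** Let $\Xi$ be a primitive of
$$
\Xi'(z)=c^{-2}\big(\sin z-\tfrac2\pi(z+\sin z\cos z)\big).
$$
It is smooth on $[-\frac\pi2,\frac\pi2]$ and satisfies
$$
\Xi''-2\tan z\,\Xi'=c^{-1}-\tfrac4\pi,\qquad\Xi'(\pm\tfrac\pi2)=\mp\tfrac12.\tag{3.6}
$$
Choose smooth $\zeta_\varepsilon:[0,T]\to[0,1]$ with $\zeta_\varepsilon(0)=1$, and $m_\varepsilon\in C_c^\infty(M_T)$, such that $\zeta_\varepsilon\to0$ and $m_\varepsilon\to\bar\mu/(\nu\cdot n)$ in $L^6$. Let them converge so slowly that $\varepsilon(\|\zeta_\varepsilon\|_{C^2}+\|m_\varepsilon\|_{C^2})\to0$. Set
$$
h^{\rm a}_\varepsilon:=\varepsilon^2\big(\zeta_\varepsilon\omega^\varepsilon+m_\varepsilon\Xi(z)\big).
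$$
For $h=h^{\rm a}_\varepsilon$, Lemma 3.2(i) shows that $\Phi$ is bounded in $\mathbb E_\varepsilon$ and
$$
\begin{aligned}
&D\Phi\to(\nabla_MX,n)\quad\text{in }\mathbb W(M),\text{ uniformly in }z,\\
&\partial_t\Phi\to\partial_tX,\quad\nabla_M^2\Phi\to\nabla_M^2X,\quad n\cdot\partial_s^2\Phi\to\bar\mu\,\Xi''\quad\text{in }L^6.
\end{aligned}\tag{3.7}
$$

**Extension to $\Omega$.** The left-hand side of (3.3) is bounded for $e=h^{\rm a}_\varepsilon$. Reflection and cutoff therefore extend $h^{\rm a}_\varepsilon$ to a function that tends to zero in $W^{2,1}_6$. Together with Lemma 3.2(ii), this defines $E_\varepsilon$ on $h^{\rm a}_\varepsilon+\mathbb E_\varepsilon^0$. Let $\mathbb B_\varepsilon$ be a ball about $h^{\rm a}_\varepsilon$ in this affine space, of small radius independent of $\varepsilon$.

Take $\zeta_0\in C_c^\infty(-s_0,s_0)$ equal to $1$ near $0$, and put
$$
k:=\big(\zeta_0(s)(E_\varepsilon h)\nu\big)\circ\Phi_0^{-1},\qquad\Theta:=\mathrm{id}+k,\qquad\varphi:=\hat\varphi\circ\Theta^{-1},
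$$
with $k$ extended by zero. For small $\varepsilon$ and $h\in\mathbb B_\varepsilon$, the field $k$ is small in $W^{2,1}_6(Q)$ and vanishes in a fixed neighborhood of $\partial\Omega$. Hence $\Theta$ is a diffeomorphism of $\overline\Omega$, and $\Phi=\Theta\circ\Phi_0$ on $\Pi_\varepsilon$. In the layer we have $\varphi=\sin(Z/\varepsilon)$. The sine continued by $\pm1$ is of class $C^{1,1}$, so $\varphi\in W^{2,1}_6(Q)$. By (2.1), $\varphi(0)=\varphi_0^\varepsilon$.

### 3.4. The equations for $\mu$ and $\sigma$

Let $w_u\in W^{2,1}_3(Q)$ solve the Neumann problem $\partial_tw_u-\Delta w_u=u$ with $w_u(0)=\sigma_0$. Write $\sigma=w_u+\psi$, and set $\hat\mu:=\mu\circ\Theta$, $\hat\psi:=\psi\circ\Theta$ and $F:=w_u\circ\Theta$. Equations (1.3) and (1.5) become
$$
\begin{aligned}
\alpha\partial_t\hat\mu-\operatorname{div}(\mathbf a\nabla\hat\mu)-\mathbf b_\alpha\cdot\nabla\hat\mu&=j+P(\hat\varphi)(\hat\psi+F-\hat\mu),\\
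\partial_t\hat\psi-\operatorname{div}(\mathbf a\nabla\hat\psi)-\mathbf b_1\cdot\nabla\hat\psi&=-P(\hat\varphi)(\hat\psi+F-\hat\mu),
\end{aligned}\tag{3.8}
$$
with homogeneous Neumann conditions and initial values $(\mu_0\circ\Theta(0),0)$. Here
$$
\mathbf a:=(\nabla\Theta)^{-1}(\nabla\Theta)^{-\top},\qquad\mathbf b_\lambda:=\lambda(\nabla\Theta)^{-1}\partial_tk+\mathbf a\nabla\ln\det\nabla\Theta.
$$
The source $j$ vanishes outside the reference layer, and $j\circ\Phi_0=\varepsilon^{-1}c\,N\cdot\partial_t\Phi$ on $\Pi_\varepsilon$.

**Lemma 3.3.** *For $h\in\mathbb B_\varepsilon$ and arbitrary $F\in L^3(Q)$, problem (3.8) has a unique solution $(\hat\mu,\hat\psi)\in\mathbb W(\overline\Omega)\times W^{2,1}_3(Q)$. It is a causal smooth function of $(h,F)$. For bounded $F$, the solution and each of its derivatives are bounded uniformly in $\varepsilon$. For each fixed $\varepsilon$, also $\hat\mu\in W^{2,1}_3(Q)$.*

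*Proof.* Let $\mathbb D:=L^6(0,T;W^{1,6/5}(\Omega)^*)$. The trace inequality on the surfaces $s=\text{const}$ gives
$$
\|j\|_{\mathbb D}\le C\|N\cdot\partial_t\Phi\|.
$$
By maximal regularity, the mixed derivative theorem and (W3), the inverse of the Neumann heat operator maps $\mathbb D+L^3(Q)$ into $\mathbb W(\overline\Omega)$. It also maps $L^3(Q)$ into $W^{2,1}_3(Q)$. Since $P(\hat\varphi)$ is bounded, the system with $\mathbf a=\mathrm{Id}$ and $\mathbf b_\lambda=0$ is uniquely solvable, with uniform bounds. The initial values are independent of $h$ and bounded in $W^{2,\infty}(\Omega)$.

The coefficients $\mathbf a-\mathrm{Id}\in L^\infty$ and $\nabla\mathbf a,\mathbf b_\lambda\in L^6$ are small and depend smoothly on $k$. Since $\nabla\hat\mu,\nabla\hat\psi\in L^6$, they produce small perturbations, in $\mathbb D+L^3$ for the first equation and in $L^3$ for the second. A Neumann series proves all claims but the last. For fixed $\varepsilon$ we have $j\in L^6(Q)$, and the same series converges in $W^{2,1}_3(Q)^2$. ∎

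We write $\tilde\mu:=\hat\mu\circ\Phi_0$, so that $\tilde\mu=\mu\circ\Phi$ on $\Pi_\varepsilon$. By (W1) and (W4),
$$
\|\tilde\mu\|_{C^{1/12}}+\varepsilon^{1/6}\|\tilde\mu\|_{\mathbb W_\varepsilon}\le C\|\hat\mu\|_{\mathbb W(\overline\Omega)}.\tag{3.9}
$$
The only operation of finite smoothness in our construction is composition with $\Theta$.

**Lemma 3.4.** *Let $m\in\{2,3\}$. For small $k$ as above, the map $(k,w)\mapsto w\circ\Theta$ is of class $C^2$ from $W^{2,1}_6\times L^m(0,T;W^{2,m}(\Omega))$ into $L^m(Q)$. Its first and second derivatives in the direction $(\dot k,\dot w)$ are*
$$
\dot w\circ\Theta+(\nabla w\circ\Theta)\cdot\dot k,\qquad2(\nabla\dot w\circ\Theta)\cdot\dot k+(\nabla^2w\circ\Theta)[\dot k,\dot k].\tag{3.10}
$$
*The modulus of continuity of the second derivative at $(k,w)$ can be chosen independent of $k$. The same statements hold for functions on $\Omega$ composed with $\Theta(T)$.*

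*Proof.* The maps $\Theta$ are uniformly bi-Lipschitz and form a convex set. Hence
$$
\|f\circ\Theta\|_{L^m}\le C\|f\|_{L^m},\qquad\|f\circ\Theta-f\circ\Theta'\|_{L^m}\le C\|\nabla f\|_{L^m}\|k-k'\|_\infty.
$$
By density, for each $f\in L^m$ the last difference tends to zero with $\|k-k'\|_\infty$, uniformly in $k$. Applied to $\nabla\dot w$ and $\nabla^2w$, these facts give the stated continuity of (3.10). Taylor's formula with integral remainder extends from smooth $w$ by density, and identifies (3.10) as the derivatives. ∎

### 3.5. The equation in the layer

From now on $F=w_u\circ\Theta$. For $h\in\mathbb B_\varepsilon$ and $u\in\mathcal U_R$, define
$$
\mathcal G_\varepsilon(h,u):=N\cdot\big(\beta\partial_t\Phi-g^{AB}D_AD_B\Phi\big)+c\tilde\mu-\tau G,\qquad G:=|N|^2-1-\varepsilon\tilde\mu\sin z.\tag{3.11}
$$
Inserting $\varphi=\sin(Z/\varepsilon)$ and using (3.4), we find
$$
c\,\mathcal G_\varepsilon(h,u)=\big(\mu-\beta\varepsilon\partial_t\varphi+\varepsilon\Delta\varphi+\varepsilon^{-1}\varphi\big)\circ\Phi.\tag{3.12}
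$$

The initial value $G(0)$ is independent of $(h,u)$. By (A3) and (A4), it is $O(\varepsilon)$ in $C^1$ as a function of $(y,z)$, and it vanishes at $z=\pm\frac\pi2$. Thus $|\tau G(0)|\le C$, and $\mathcal G_\varepsilon$ takes values in $\mathbb F_\varepsilon$.

By (W2), (3.9) and Lemmas 3.3–3.4, $\mathcal G_\varepsilon$ is of class $C^2$. Formula (3.10) contains no second derivative of $\dot w$. Therefore, for $l=1,2$,
$$
\big\|\mathcal G_\varepsilon^{(l)}(h,u)[(\dot h_1,v_1),\dots,(\dot h_l,v_l)]\big\|_{\mathbb F_\varepsilon}\le C\prod_{i=1}^l\big(\|\dot h_i\|_{\mathbb E_\varepsilon}+|v_i|_*\big).\tag{3.13}
$$
The modulus of continuity of $\mathcal G_\varepsilon''$ at $(h,u)$ is independent of $h$ and $\varepsilon$.

**Lemma 3.5.** *We have $\|\mathcal G_\varepsilon(h^{\rm a}_\varepsilon,\bar u)-d\|_{\mathbb F_\varepsilon}\to0$. For small $\varepsilon$, the operator $\partial_h\mathcal G_\varepsilon(h^{\rm a}_\varepsilon,\bar u):\mathbb E^0_\varepsilon\to\mathbb F_\varepsilon$ has a uniformly bounded inverse.*

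*Proof.* All quantities are evaluated at $(h^{\rm a}_\varepsilon,\bar u)$.

**First estimate: the residual.** Since $k\to0$, we have $\varphi\to\chi$ in $C([0,T];H)$. The functions $\mu,\sigma$ are bounded in a Hölder space and in $L^2(0,T;V)$. Each limit point solves (1.7), which has at most one solution for given $\chi$ and $\bar u$. Hence $\tilde\mu\to\bar\mu$ uniformly.

By (3.7), $N\to n$, $g^{si}\to0$ and $g^{ss}\to1$, while $g^{ij}$ tends to the inverse $a^{ij}$ of the metric induced by $X$. Since $\mathcal V=n\cdot\partial_tX$ and $\mathcal H=a^{ij}n\cdot\nabla_i\nabla_jX$, we obtain
$$
N\cdot\big(\beta\partial_t\Phi-g^{AB}D_AD_B\Phi\big)+c\tilde\mu\to d+\bar\mu\big(c-\tfrac4\pi-\Xi''\big)\quad\text{in }L^6.\tag{3.14}
$$
From (3.7), (3.9) and (3.5) with $\dot\Phi=\partial_s\Phi$,
$$
[G]\to0,\qquad\partial_sG\to-\bar\mu\,(2\Xi''+c)\quad\text{in }L^6.
$$
Thus
$$
G=\zeta_\varepsilon G(0)-\varepsilon(\nu\cdot n)m_\varepsilon(2\Xi'+\sin z)+G^\sharp,\qquad G^\sharp\to0\ \text{ in }\mathbb W_\varepsilon^0.
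$$
By (3.6), the function $\tan z\,(2\Xi'+\sin z)$ is bounded. Consequently,
$$
-\tau(G-G^\sharp)\to\bar\mu\tan z\,(2\Xi'+\sin z)\quad\text{in }L^6.
$$
By (3.6) again, this limit and the limit in (3.14) add up to $d$.

**Second estimate: the linearization.** Let $\dot\mu$ be the derivative of $\tilde\mu$ in the direction $\dot h\in\mathbb E_\varepsilon^0$, and put $\Lambda\dot h:=(\dot h,D\dot h,\dot\mu)$. The operator $\Lambda$ is causal and $\Lambda\dot h$ vanishes at $t=0$. Moreover, $\Lambda\dot h$ is $\frac1{12}$-Hölder continuous in time, with constant $C\|\dot h\|_{\mathbb E_\varepsilon}$.

Differentiating (3.11) and using (3.5) and (3.7), we get $\partial_h\mathcal G_\varepsilon=(\nu\cdot n)\mathcal L+K$, where
$$
K\dot h=e_0\cdot(\partial_t\dot h,D^2\dot h)+f_0\cdot\Lambda\dot h+\tau\big(e_1\cdot(\dot h,D\dot h)+\varepsilon\dot\mu\sin z\big),
$$
$$
\|e_0\|_\infty+\|e_1\|_\infty+[e_1]\to0,\qquad\|f_0\|+\|\partial_se_1\|\le C.
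$$
For a smooth function $\zeta$ of time, (W2) and (3.9) give
$$
\|\zeta K\dot h\|_{\mathbb F_\varepsilon}\le o(1)\|\zeta\|_{C^1}\|\dot h\|_{\mathbb E_\varepsilon}+C\|\zeta\Lambda\dot h\|_\infty.\tag{3.15}
$$
The last term accounts for $f_0$ and for the terms in which $\partial_s$ falls on $e_1$ or on $\sin z$.

**Third estimate: the inverse.** Let $\|\dot h\|_t$ be the infimum of the norms of all elements of $\mathbb E_\varepsilon^0$ that agree with $\dot h$ on $(0,t)$. Suppose that
$$
\big((\nu\cdot n)\mathcal L+\lambda K\big)\dot h=f,\qquad\lambda\in[0,1].
$$
Take $0\le\zeta\le1$, equal to $1$ up to time $t+\kappa$ and to $0$ after time $t+2\kappa$. Multiplication by $(\nu\cdot n)^{-1}$ is uniformly bounded on $\mathbb F_\varepsilon$. By causality, on $(0,t+\kappa)$ we have
$$
\dot h=\mathcal L^{-1}(\nu\cdot n)^{-1}(f-\lambda\zeta Kh')
$$
for every $h'\in\mathbb E_\varepsilon^0$ that agrees with $\dot h$ there. Apply Lemma 3.1 and (3.15), and take the infimum over $h'$:
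$$
\|\dot h\|_{t+\kappa}\le C\|f\|_{\mathbb F_\varepsilon}+C\|\dot h\|_t+\big(o(1)\kappa^{-1}+C\kappa^{1/12}\big)\|\dot h\|_{t+\kappa}.
$$
Choose first $\kappa$ and then $\varepsilon$ so small that the last bracket is at most $\frac12$. Finitely many steps, starting from $\|\dot h\|_0=0$, give $\|\dot h\|_{\mathbb E_\varepsilon}\le C\|f\|_{\mathbb F_\varepsilon}$. The method of continuity in $\lambda$ completes the proof. ∎

Call a family of $C^2$ maps $Y_\varepsilon$ on $\mathcal N$ *uniformly $C^2$* if
$$
\|Y_\varepsilon'(u)v\|\le C|v|_*,\qquad\|Y_\varepsilon''(u)[v,v']\|\le C|v|_*|v'|_*
$$
in the norms of the target spaces, and the maps $Y_\varepsilon''$ are equicontinuous at each point of $\mathcal N\subset L^3(Q)$.

**Proposition 3.6.** *There are $\delta,\varepsilon_0>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$, $u\in\mathcal N$ and $\|f-d\|_{L^6(M_T)}<\delta$, then $\mathcal G_\varepsilon(h,u)=f$ has a solution $h_\varepsilon(u)\in\mathbb B_\varepsilon$ with*
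$$
\|h_\varepsilon(u)-h^{\rm a}_\varepsilon\|_{\mathbb E_\varepsilon}\le C\big(|u-\bar u|_*+\|f-d\|+o(1)\big).\tag{3.16}
$$
*For fixed $f$, the maps $u\mapsto h_\varepsilon,k,\hat\mu,\hat\psi$ are uniformly $C^2$.*

*Proof.* By (3.13) and Lemma 3.5, the map
$$
h\mapsto h-\partial_h\mathcal G_\varepsilon(h^{\rm a}_\varepsilon,\bar u)^{-1}\big(\mathcal G_\varepsilon(h,u)-f\big)
$$
has derivative of norm at most $\frac12$ on a ball of fixed radius about $h^{\rm a}_\varepsilon$, if $\delta$ is small. It moves the center by at most the right-hand side of (3.16). The contraction principle gives $h_\varepsilon(u)$, and $\partial_h\mathcal G_\varepsilon$ is uniformly invertible on that ball. By the implicit function theorem, $h_\varepsilon$ is of class $C^2$, with
$$
h_\varepsilon'v=-(\partial_h\mathcal G_\varepsilon)^{-1}\partial_u\mathcal G_\varepsilon v,\qquad h_\varepsilon''[v,v']=-(\partial_h\mathcal G_\varepsilon)^{-1}\mathcal G_\varepsilon''\big[(h_\varepsilon'v,v),(h_\varepsilon'v',v')\big].
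$$
These formulas, (3.13) and the modulus of continuity of $\mathcal G_\varepsilon''$ show that $h_\varepsilon$ is uniformly $C^2$. For the other maps, use Lemmas 3.2–3.4. ∎

## 4. Differentiability and sharp interface limit

*Proof of Theorem 2.2.* We apply Proposition 3.6 to a regular solution for $\bar u$, with $f=d=0$. Let $u\in\mathcal N$, and let $(\mu,\varphi,\sigma)$ correspond to $h_\varepsilon(u)$.

**First step: identification of the state.** The triple belongs to $W^{2,1}_3(Q)^3$ and satisfies (1.3), (1.5) and (1.6). By (3.12), equation (1.4) holds in the layer with $\xi=0$. Almost everywhere outside the layer, the derivatives of $\varphi$ vanish, and we set $\xi:=\varphi+\varepsilon\mu$.

Since $\|\mu\|_\infty\le C$, we have $\varphi\xi\ge\frac12$ there for small $\varepsilon$. Hence $\xi\in\partial I_{[-1,1]}(\varphi)$. By uniqueness, the triple is $\mathcal S_\varepsilon(u)$. Its free boundaries are the surfaces $\Phi(M,\pm\frac{\varepsilon\pi}2,t)$.

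**Second step: passage to the limit.** Along a sequence $\varepsilon\searrow0$, the maps $\Theta$ and their gradients converge uniformly. The limit $\Theta_*$ is a family of diffeomorphisms with $\Theta_*(0)=\mathrm{id}$. Put $X_*:=\Theta_*\circ X$ and $\chi_*:=\chi\circ\Theta_*^{-1}$. Then:

* $\varphi\to\chi_*$ in $C([0,T];H)$;
* $\Phi\rightharpoonup X_*$ in $L^6(dz;W^{2,1}_6(M_T))$, and $D\Phi$ converges uniformly to a limit independent of $z$;
* after a further extraction, $\mu$ and $\sigma$ converge uniformly, and weakly in $L^2(0,T;V)$, to a solution $(\mu_*,\sigma_*)$ of (1.7) with $\chi_*$.

It remains to verify (1.8). Put $\varrho:=|N|$, and let $\mathcal V_s,\mathcal H_s$ be the normal velocity and mean curvature of the level surface $\Phi(M,s,t)$. Writing $\nabla Z$ as $|\nabla Z|$ times the unit normal, we find
$$
(\beta\partial_tZ-\Delta Z)\circ\Phi=\varrho(\mathcal H_s-\beta\mathcal V_s)-\varrho\,\partial_s\varrho-\varrho^{-1}g^{si}\nabla_i\varrho.
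$$
Multiplied by $c^2$, the equation $\mathcal G_\varepsilon=0$ therefore reads
$$
\tfrac12\partial_s\big(c^2(\varrho^2-1)\big)=c^2\varrho(\mathcal H_s-\beta\mathcal V_s)-c^2\varrho^{-1}g^{si}\nabla_i\varrho-c\tilde\mu.\tag{4.1}
$$
The right-hand side is bounded in $L^6$, so $\|c^2(\varrho^2-1)\|\le C\varepsilon$. Thus the uniform limit of $\varrho$ is $1$, and $\nabla_M\varrho\rightharpoonup0$ in $L^6$.

The quantities $\mathcal H_s$ and $\mathcal V_s$ are linear in $\nabla_M^2\Phi$ and $\partial_t\Phi$, with uniformly convergent coefficients. Hence they converge weakly to the curvature $\mathcal H_*$ and velocity $\mathcal V_*$ of $X_*$. Integrating (4.1) in $z$ removes the left-hand side. In the limit,
$$
\tfrac\pi2(\mathcal H_*-\beta\mathcal V_*)=2\mu_*\circ X_*,
$$
which is (1.8). So $\mathcal N\subset\mathcal R$.

**Third step: uniqueness of the limit.** For $u=\bar u$, estimate (3.16) gives $k\to0$. The whole family $\mathcal S_\varepsilon(\bar u)$ thus converges to the regular solution from which we started. This applies to every regular solution of every control in $\mathcal R$, and $\mathcal S_\varepsilon$ does not depend on that choice. We have proved (i). In particular, $\mathcal I_\varepsilon\to\mathcal I_0$ pointwise on $\mathcal N$.

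**Fourth step: the cost is uniformly $C^2$.** Let $J:=\det\nabla\Theta$. Up to their weights, the first three tracking terms equal
$$
\int_Q|\hat\varphi-\varphi_Q\circ\Theta|^2J,\qquad\int_\Omega|\hat\varphi(T)-\varphi_\Omega\circ\Theta(T)|^2J(T),\qquad\int_Q|\hat\psi+(w_u-\sigma_Q)\circ\Theta|^2J.
$$
The profile $\hat\varphi$ is independent of $u$, and $|\hat\varphi|\le1$. By Proposition 3.6 and Lemma 3.4, these terms are uniformly $C^2$.

For the fourth term, write $e:=w_u(T)-\sigma_\Omega=\bar e+\operatorname{div}\mathbf e$. Here $\bar e$ is the mean value, and $\mathbf e$ is the gradient of the solution of the corresponding homogeneous Neumann problem. The linear map $e\mapsto\mathbf e$ is bounded from $H$ to $H^1$ and from $V$ to $H^2$. With all functions evaluated at time $T$,
$$
\|\sigma(T)-\sigma_\Omega\|_H^2=\|e\|_H^2+\int_\Omega\Big(\hat\psi^2+2\bar e\hat\psi-2\big((\nabla\Theta)^{-\top}\nabla\hat\psi\big)\cdot(\mathbf e\circ\Theta)\Big)J.
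$$
Evaluation at $T$ maps $W^{2,1}_3(Q)$ boundedly into $V$. So this term is uniformly $C^2$ as well, by Lemma 3.4 and (2.3). This proves (2.4) for $\varepsilon>0$.

**Fifth step: convergence of the derivatives.** Fix $u\in\mathcal N$ and $v\in L^3(Q)$. By equicontinuity,
$$
\sup_\varepsilon\,\lambda^{-2}\Big|\mathcal I_\varepsilon(u+\lambda v)-\mathcal I_\varepsilon(u)-\lambda\mathcal I_\varepsilon'(u)v-\tfrac{\lambda^2}2\mathcal I_\varepsilon''(u)[v,v]\Big|\to0\quad\text{as }\lambda\to0.
$$
Adding and subtracting the expansions for $\pm\lambda$, and using the pointwise convergence of $\mathcal I_\varepsilon$, we see that $\mathcal I_\varepsilon'(u)v$ and $\mathcal I_\varepsilon''(u)[v,v]$ converge as $\varepsilon\searrow0$. By polarization, so does $\mathcal I_\varepsilon''(u)[v,v']$. The limits inherit the bounds (2.4), the moduli of continuity, and Taylor's formulas for $\mathcal I_\varepsilon$ and $\mathcal I_\varepsilon'$. Hence $\mathcal I_0\in C^2(\mathcal N)$, and the limits are its derivatives.

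The unit ball of $L^2(Q)$ is precompact for $|\cdot|_*$. It can therefore be covered by finitely many arbitrarily small $|\cdot|_*$-balls with centers in $L^3(Q)$. In view of (2.4), convergence of the derivatives in each direction of $L^3(Q)$ implies their convergence in the norms of linear and bilinear forms on $L^2(Q)$. Together with equicontinuity, this proves the last assertions of (ii) and (iii).

Finally, $\mathcal N$ is convex. By (2.4), $\mathcal I_\varepsilon$ and $\nabla\mathcal I_\varepsilon$ are Lipschitz continuous for $|\cdot|_*$, uniformly in $\varepsilon$. This gives the first assertion of (iii). ∎

*Proof of Proposition 2.3.* Apply Section 3 on the time interval $(0,1)$, with $X(y,t)=y$ and $\bar u=0$. For this stationary $\chi$, the linear system (1.7) has a continuous solution, and the defect $d$ is bounded.

Given $u\in\mathcal U_R$ on $(0,T)$, extend it by zero and put $f:=d\,\mathbf 1_{\{t>T\}}$. Then
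$$
|u|_*+\|f-d\|\le C(R+1)T^{1/6}.
$$
For small $T$, Proposition 3.6 applies, and $\mathcal G_\varepsilon(h_\varepsilon(u),u)=0$ on $(0,T)$. The second step of the preceding proof yields a regular solution on $[0,T]$. ∎

## 5. Optimality results

In the first two subsections, $\varepsilon\in(0,\varepsilon_0]$ is fixed and constants may depend on it.

### 5.1. The linearized system

Let $u\in\mathcal N$. For $v,f\in L^2(Q)$, consider
$$
\begin{aligned}
\alpha\partial_t\eta+\partial_t\vartheta-\Delta\eta&=P'(\varphi)(\sigma-\mu)\vartheta+P(\varphi)(\rho-\eta)&&\text{in }Q,\\
\beta\varepsilon\partial_t\vartheta-\varepsilon\Delta\vartheta-\varepsilon^{-1}\vartheta&=\eta+f&&\text{in }L,\\
\partial_t\rho-\Delta\rho&=-P'(\varphi)(\sigma-\mu)\vartheta-P(\varphi)(\rho-\eta)+v&&\text{in }Q.
\end{aligned}\tag{5.1}
$$
We require $\vartheta\in\mathcal T$, and $\eta,\rho\in W^{2,1}_2(Q)$ with zero Neumann and initial data. Note that $\mathcal T\subset H^1(Q)$, as is seen in the coordinates $\Theta\circ\Phi_0$.

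**Lemma 5.1.** *Problem (5.1) has a unique solution. The map $\mathcal S_\varepsilon$ is Fréchet differentiable into $L^2(Q)^3$, and $u\mapsto(\varphi(T),\sigma(T))$ is Fréchet differentiable into $H\times H$. The derivatives in the direction $v$ are $(\eta,\vartheta,\rho)$ and $(\vartheta(T),\rho(T))$, taken with $f=0$.*

*Proof.* Pulling back by $\Phi$ turns the second equation into a Dirichlet problem on a cylinder, with continuous leading coefficients and lower-order coefficients in $L^6$. By [20, Ch. IV, Thm. 9.1], it is uniquely solvable in $W^{2,1}_m$ for right-hand sides in $L^m$, $m=2,6$. For $v=0$, the other two equations give
$$
\|\eta(t)\|_H\le C\|\vartheta\|_{H^1(0,t;H)}.
$$
Hence successive approximations converge to a unique solution of (5.1).

The inverse $\Theta^{-1}$ is differentiable in $u$ with values in $C(\overline Q)$. We have
$$
(\mu,\varphi,\sigma-w_u)=(\hat\mu,\hat\varphi,\hat\psi)\circ\Theta^{-1},
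$$
so the first-order version of Lemma 3.4 gives the asserted differentiability. Denote the derivative by $(\eta,\vartheta,\rho)$. The chain rule shows that $\eta\in L^6(Q)$ and
$$
\vartheta=-\nabla\varphi\cdot(\dot k\circ\Theta^{-1}).
$$
In particular, $\vartheta$ is continuous and vanishes at $t=0$ and outside $L$.

Compact subsets of $L$ remain in the layer for nearby controls. So the second equation of (5.1) holds in distributions. By the maximum principle, $\vartheta$ coincides with the $W^{2,1}_6(L)$ solution of the Dirichlet problem with right-hand side $\eta$. Thus $\vartheta\in\mathcal T$.

Finally, differentiate the weak forms of (1.3) and (1.5) in which all derivatives fall on the test function. This gives the other two equations in the same weak sense and identifies $\rho(T)$. Uniqueness for the heat equation shows that they hold strongly. ∎

### 5.2. The adjoint system and the deep quench limit

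*Proof of Theorem 2.4.* Differentiability was proved in Lemma 5.1.

**Uniqueness and the gradient.** Let $(p,q,r)$ solve (2.5)–(2.7). Test the equations (5.1) by $p$, $-q$ and $r$, respectively, and add. By (2.5), $q(t)$ has zero trace on the free boundaries, so no boundary term arises there. Using (2.6) and (2.7), we get
$$
\begin{aligned}
\int_Q(rv-qf)={}&\int_Q\big(b_1(\varphi-\varphi_Q)\vartheta+b_3(\sigma-\sigma_Q)\rho\big)\\
&+\int_\Omega\big(b_2(\varphi(T)-\varphi_\Omega)\vartheta(T)+b_4(\sigma(T)-\sigma_\Omega)\rho(T)\big).
\end{aligned}
$$
Since $v$ and $f$ are arbitrary, this determines $r$ and $q$. Then (2.7) determines $p$. For $f=0$ the right-hand side is $\mathcal I_\varepsilon'(u)v$, so $\nabla\mathcal I_\varepsilon(u)=r$.

**The deep quench states.** Let $u^\gamma\rightharpoonup u$ be admissible, for instance $u^\gamma=u$, and put $\xi^\gamma:=\gamma\ell'(\varphi^\gamma)$. We use the following facts from [27, Sects. 3–5], whose proofs do not use optimality.

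* Each $\varphi^\gamma$ is separated from $\pm1$. The states converge weakly to $\mathcal S_\varepsilon(u)$ in $W^{2,1}_2(Q)^3$, and $\xi^\gamma\rightharpoonup\xi$ in $L^2(Q)$.
* The adjoint states satisfy (2.6)–(2.7) at the approximating state, for all $\vartheta\in H^1(Q)$ with $\vartheta(0)=0$, with the extra integrand $-\varepsilon^{-1}\gamma\ell''(\varphi^\gamma)q^\gamma\vartheta$ on the left of (2.6).
* The functions $p^\gamma,r^\gamma$ are bounded in $W^{2,1}_2(Q)$, the functions $q^\gamma$ are bounded in $L^2(0,T;V)$, and
$$
\int_Q\gamma\ell''(\varphi^\gamma)|q^\gamma|^2\le C.\tag{5.2}
$$

Let $(p,q,r)$ be a weak limit point. It satisfies (2.7). It suffices to verify (2.5) and (2.6), since uniqueness then gives the convergence of the whole family.

**Proof of (2.5).** Testing the equation for $\varphi^\gamma$ by $\varepsilon\xi^\gamma$ gives
$$
\int_Q|\xi^\gamma|^2\le\int_Q(\varepsilon\mu^\gamma+\varphi^\gamma)\xi^\gamma+C\gamma\ \longrightarrow\ \int_Q(\varepsilon\mu+\varphi)\xi=\int_Q\xi^2.
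$$
So $\xi^\gamma\to\xi$ strongly, and almost everywhere along a subsequence. Now $\ell''=1+\cosh\ell'$, and $|\xi|\ge\frac12$ outside $L$. Hence
$$
\gamma\ell''(\varphi^\gamma)\ge\gamma\cosh(\xi^\gamma/\gamma)\to\infty\quad\text{a.e. in }Q\setminus L.
$$
Egorov's theorem and (5.2) imply (2.5).

**Proof of (2.6).** Testing the same equation by $|\xi^\gamma|\xi^\gamma$ bounds $\xi^\gamma$ in $L^3(Q)$, because $\ell'\in L^2(-1,1)$. So $\varphi^\gamma$ is bounded in $W^{2,1}_3$ away from $t=0$, and it converges uniformly there. Consequently, $\gamma\ell''(\varphi^\gamma)\to0$ uniformly on compact subsets of $L\cap\{t>0\}$. This proves (2.6) for all $\vartheta\in H^1(Q)$ supported in such a set.

For general $\vartheta\in\mathcal T$, put $Z^\flat:=\frac{\varepsilon\pi}2-|Z|$. Hardy's inequality gives $\vartheta/Z^\flat\in L^{10/3}(L)$ and $\vartheta/t\in L^2(Q)$. Take a smooth $\zeta$ vanishing near $0$ and equal to $1$ on $[1,\infty)$. Since $\nabla Z\in L^\infty$ and $\partial_tZ\in L^6$, dominated convergence yields
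$$
\zeta(jZ^\flat)\,\zeta(jt)\,\vartheta\to\vartheta\quad\text{in }H^1(Q)\text{ as }j\to\infty.
$$
Thus (2.6) holds on $\mathcal T$. ∎

### 5.3. Second-order conditions and convergence of optimal controls

On $\mathcal U_{\rm ad}$, the topologies of $L^2(Q)$ and $L^3(Q)$ coincide. The next lemma adapts a standard compactness argument (see [5]) to varying $\varepsilon$.

**Lemma 5.2.** *Let $b_0>0$, and let either $\varepsilon_j\equiv\varepsilon$ or $\varepsilon_j\to\varepsilon=0$. Let $u_j$ be stationary for $(P_{\varepsilon_j})$, and let $u_j'\ne u_j$ be admissible. Assume that both sequences tend to $u\in\mathcal N$ in $L^2(Q)$ and that*
$$
\mathcal J_{\varepsilon_j}(u_j')\le\mathcal J_{\varepsilon_j}(u_j)+t_j^2/j,\qquad t_j:=\|u_j'-u_j\|_{L^2(Q)}.
$$
*Then every weak limit point $v$ of $v_j:=(u_j'-u_j)/t_j$ is nonzero, vanishes where $\nabla\mathcal J_\varepsilon(u)\ne0$, and satisfies $\mathcal J_\varepsilon''(u)[v,v]\le0$.*

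*Proof.* Put $g_j:=\nabla\mathcal J_{\varepsilon_j}(u_j)$. Stationarity gives $g_jv_j\ge0$ almost everywhere. For some $\tilde u_j$ between $u_j$ and $u_j'$, Taylor's formula yields
$$
t_j^{-1}\int_Q|g_jv_j|+\tfrac12\big(b_0+\mathcal I''_{\varepsilon_j}(\tilde u_j)[v_j,v_j]\big)\le1/j.
$$
Pass to a subsequence with $v_j\rightharpoonup v$, so that $|v_j-v|_*\to0$. By Theorem 2.2, $g_j\to\nabla\mathcal J_\varepsilon(u)$ in $L^2(Q)$, and the second derivative term tends to $\mathcal I_\varepsilon''(u)[v,v]$. We conclude that
$$
\nabla\mathcal J_\varepsilon(u)\,v=0\ \text{ a.e.},\qquad b_0+\mathcal I_\varepsilon''(u)[v,v]\le0.
$$
The last inequality excludes $v=0$. Since $\|v\|_{L^2(Q)}\le1$, it also gives $\mathcal J_\varepsilon''(u)[v,v]\le0$. ∎

*Proof of Theorem 2.5.* Suppose that (2.9) holds with some $\kappa\ge0$. Differentiability and the convexity of $\mathcal U_{\rm ad}$ give (2.8).

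For $v\in\mathcal C$, let $v^j$ be its truncation at $\pm j$, set to zero where $u-u_*$ or $u^*-u$ lies in $(0,1/j)$. Then $u+\lambda v^j$ is admissible for small $\lambda>0$, and $\mathcal J_\varepsilon'(u)v^j=0$. Letting $\lambda\searrow0$ and then $j\to\infty$, we obtain
$$
\mathcal J_\varepsilon''(u)[v,v]\ge2\kappa\|v\|^2_{L^2(Q)}.
$$
This proves (i) and one implication in (ii).

Conversely, suppose that (2.9) fails for every $\kappa>0$. Then Lemma 5.2 applies with $\varepsilon_j\equiv\varepsilon$ and $u_j\equiv u$. The sign conditions defining $\mathcal C$ pass to weak limits. So we obtain $v\in\mathcal C\setminus\{0\}$ with $\mathcal J_\varepsilon''(u)[v,v]\le0$. ∎

*Proof of Theorem 2.6.* (i) For large $j$ we have $u_j\in\mathcal N$. By Theorems 2.2 and 2.4, $r_j=\nabla\mathcal I_{\varepsilon_j}(u_j)$ converges strongly to $\nabla\mathcal I_0(\bar u)$. If $b_0>0$, then $u_j$ is the projection of $-r_j/b_0$ onto $\mathcal U_{\rm ad}$, so it converges strongly too. Whether $b_0>0$ or $b_0=0$, we can now pass to the limit in (2.8).

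(ii) We claim that there are $\kappa,\varepsilon_1>0$ and a closed $L^2$-ball $B$ about $\bar u$, with $B\cap\mathcal U_{\rm ad}\subset\mathcal N$, that have the following property. For $0\le\varepsilon\le\varepsilon_1$, every stationary point $u\in B$ of $(P_\varepsilon)$ satisfies (2.9) for all $u'\in B\cap\mathcal U_{\rm ad}$. Otherwise, Lemma 5.2 would produce a direction contradicting (2.10).

The claim shows that $B$ contains at most one stationary point. Since $\mathcal I_\varepsilon$ is weakly continuous on $B\cap\mathcal U_{\rm ad}$, the cost $\mathcal J_\varepsilon$ has a minimizer $u_\varepsilon$ there. By Theorem 2.2(iii) and weak compactness, $\mathcal I_\varepsilon\to\mathcal I_0$ uniformly on this set. The claim for $\varepsilon=0$ gives
$$
\kappa\|u_\varepsilon-\bar u\|^2_{L^2(Q)}\le\mathcal J_0(u_\varepsilon)-\mathcal J_0(\bar u)\le2\sup_{B\cap\mathcal U_{\rm ad}}|\mathcal I_\varepsilon-\mathcal I_0|\to0.
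$$
For small $\varepsilon$, the point $u_\varepsilon$ is therefore interior to $B$, and hence stationary.

(iii) In the same way, $\mathcal I_\varepsilon\to\mathcal I_0$ uniformly on $\mathcal U_{\rm ad}$, and $\mathcal J_0$ is weakly lower semicontinuous there. This gives the convergence of the minima and the optimality of weak limit points.

Under the last hypothesis, all optimal controls of $(P_\varepsilon)$ converge weakly to $\bar u$. They are stationary for small $\varepsilon$, so they converge strongly by (i). They thus lie in $B$ and coincide with $u_\varepsilon$. ∎

## 6. Appendix

We construct initial data satisfying (A4). Take smooth functions $\omega_\pm$ on $[-\frac\pi2,\frac\pi2]$ that vanish at both ends and satisfy $\omega_\pm'(\pm\frac\pi2)=1$ and $\omega_\pm'(\mp\frac\pi2)=0$. Set
$$
\omega^\varepsilon(y,z):=\sum_\pm\varepsilon^{-1}\Big(\big(1\pm\varepsilon\mu_0(y\pm\tfrac{\varepsilon\pi}2n_0(y))\big)^{-1/2}-1\Big)\,\omega_\pm(z).
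$$
By (A3), this family is bounded in $C^2$ for small $\varepsilon$. The faces of the layer (2.1) are parallel to $M$. On them,
$$
\varepsilon|\nabla\arcsin\varphi_0^\varepsilon|=(1+\varepsilon\partial_z\omega^\varepsilon)^{-1}=(1\pm\varepsilon\mu_0)^{1/2},
$$
which is (2.2).

**Remark 6.1.** For general initial data, $\mathcal S_\varepsilon$ need not be Gâteaux differentiable. Let $P(-1)>0$, $\varphi(0)\equiv-1$ and $\mu_0=\sigma_0\equiv1/\varepsilon$, and consider constant controls $u\equiv\lambda$. The states are then independent of $x$.

For $\lambda\le0$ we have $\varphi\equiv-1$ and $\xi=\varepsilon\mu-1\le0$. A derivative at $\lambda=0$ would therefore satisfy $\vartheta=0$ and
$$
\alpha\eta'=P(-1)(\rho-\eta),\qquad\rho'=-P(-1)(\rho-\eta)+1,
$$
with zero initial values. This forces $\eta>0$ for $t>0$. For small $\lambda>0$, on the other hand, we have $\varphi<1$ and hence $\xi\le0$, so that
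$$
\beta\varepsilon\varphi'-\varepsilon^{-1}(\varphi+1)\ge\mu-\varepsilon^{-1}.
$$
Dividing by $\lambda$ and letting $\lambda\searrow0$ in distributions gives $\eta\le0$, a contradiction.
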